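\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{The optimal decay rate for linear wave equations with damping oscillating between two monotone bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an abstract linear wave equation whose damping coefficient is an arbitrary measurable function of time lying between two given monotone functions. We find the worst possible decay of the energy in this class, through an explicit formula that is exact up to absolute constants.

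This settles an open problem of Ghisi and Gobbino. For $m/t\leq b(t)\leq M/t^{m-1}$ the expected rate $t^{-m}$ is correct if $1<m<2$, but the optimal rate is $t^{-1}\log^{2}t$ if $m=1$, and $t^{-m^{2}}$ if $0<m<1$. We also find the largest loss of decay that resonance can cause in a scale invariant damping with prescribed bounds and mean.

The estimate from above comes from a modified energy that covers the oscillatory and the overdamped regime at once. The estimate from below comes from coefficients that switch between the two bounds according to the phase of the solution.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L90, 35B40, 35B34.
\end{abstract}

\section{Introduction}

This paper is about the long-time behavior of solutions to
\begin{equation}
u''(t)+b(t)u'(t)+Au(t)=0,
\qquad
u(t_{0})=u_{0}\in D(A^{1/2}),
\quad
u'(t_{0})=u_{1}\in H.
\label{eqn:main}
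\end{equation}
Here $t\geq t_{0}>0$, the operator $A$ is self-adjoint and non-negative on the real Hilbert space $H$, and $b\geq 0$. We measure the decay of the energy $E_{u}(t):=|u'(t)|^{2}+|A^{1/2}u(t)|^{2}$ by
\begin{equation}
\cE_{b}(t):=\sup\left\{E_{u}(t):|u_{1}|^{2}+|A^{1/2}u_{0}|^{2}+|u_{0}|^{2}\leq 1\right\}.
\label{defn:cE}
\end{equation}
We ask how slowly $\cE_{b}$ can decay if all we know about $b$ is that it is measurable and
\begin{equation}
b_{1}(t)\leq b(t)\leq b_{2}(t)
\qquad
\forall t\geq t_{0}.
\label{hp:b}
\end{equation}

\paragraph{\textmd{\textit{Some heuristics}}}

The component of a solution at frequency $\lambda$ solves
\begin{equation}
v''(t)+b(t)v'(t)+\lambda^{2}v(t)=0.
\label{ode}
\end{equation}
Its energy can be kept large in two ways. If $b_{1}\ll\lambda$, the choice $b=b_{1}$ lets it oscillate and lose energy at rate $b_{1}$. If $b_{2}\gg\lambda$, the choice $b=b_{2}$ almost freezes the displacement, and energy is lost at a rate of order $\lambda^{2}/b_{2}$. This suggests that $\cE_{b}$ should be controlled by the larger of $\cE_{b_{1}}$ and $\cE_{b_{2}}$.

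However, the two mechanisms can cooperate. Take $b_{1}=m/t$ and $b_{2}=Mt^{1-m}$ with $m<1$, each of which gives the rate $t^{-m}$. Consider a small $\lambda$ and the data $v(t_{0})=0$, $v'(t_{0})=1$. If $b=b_{1}$ up to time $1/\lambda$, the initial velocity is turned into a displacement with energy of order $\lambda^{2m}$. If $b=b_{2}$ afterwards, this displacement survives up to time $t=\lambda^{-2/m}$. The energy at that time is of order $t^{-m^{2}}$, which is much larger than $t^{-m}$.

\paragraph{\textmd{\textit{Previous literature}}}

For $b=m/t$ the rate $t^{-\min\{m,2\}}$ goes back to Matsumura~\cite{Mat} and Uesaka~\cite{Ues}. Regular coefficients were studied by Reissig and Wirth~\cite{RW} and by Wirth~\cite{W1,W2}. The typical rate is $\exp(-\int_{t_{0}}^{t}b)$ for non-effective damping, and $(\int_{t_{0}}^{t}1/b)^{-1}$ for effective damping.

Under pointwise bounds alone, Vargas Junior and da Luz~\cite{VL} obtained the rate $t^{-(1+p)}$ for $m/t^{p}\leq b\leq M/t^{p}$ with $|p|<1$, and Aslan and Ebert~\cite{AE} treated perturbations of $m/t$. The work closest to ours is by Ghisi and Gobbino~\cite{GG1}, from which we recall three points.
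\begin{itemize}
\item If $m/t\leq b\leq M/t$, then $\cE_{b}(t)=O(t^{-\min\{m,2\}})$, with a constant of order $e^{m(M+8)}$ (\cite[Theorem~2.1]{GG1}).

\item They conjectured that, for well-behaved $b_{1}$ and $b_{2}$, the decay under (\ref{hp:b}) is no worse than the worse of the decays for $b_{1}$ and $b_{2}$. As a test case, \cite[Open problem~2.3]{GG1} asks whether $\cE_{b}(t)=O(t^{-m})$ when
\begin{equation}
\frac{m}{t}\leq b(t)\leq\frac{M}{t^{m-1}},
\qquad
m\in(0,2).
\label{hp:open}
\end{equation}
The question is raised again in~\cite{GG2}.

\item For $0<r\leq a$ there is a coefficient with $|b-a/t|\leq r/t$ such that the integral of $b-a/t$ converges, and yet $\cE_{b}(t)\geq c\,t^{-(a-r/2)}$ because of resonance (\cite[Theorem~2.5]{GG1}).
\end{itemize}
Later, resonance was shown to occur for $(a+r\cos 2t)/t$ and for more general periodic numerators~\cite{GG2}. Further classes of fast oscillations around $m/t$ were studied in~\cite{GH,HN}.

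\paragraph{\textmd{\textit{Our contribution}}}

Theorem~\ref{thm:main} solves the problem for every pair of monotone bounds. It gives an explicit function $\Phi$ such that $\cE_{b}\leq 600\,\Phi$ whenever (\ref{hp:b}) holds. This estimate is attained at every time, up to an absolute constant, if the spectrum of $A$ contains $[0,1]$, as it does for $-\Delta$ in $\re^{d}$. Nothing is assumed about the smoothness, the growth or the ratio of the bounds, or about their position with respect to $2/t$.

In Corollary~\ref{cor:model} we evaluate $\Phi$ for the model coefficients. The answer to the question about (\ref{hp:open}) is positive exactly when $m>1$, and we find the optimal rate in the remaining cases. Theorem~\ref{thm:single} shows that the failure of the conjecture is visible on a single solution with a single smooth coefficient.

Finally, Theorem~\ref{thm:res} gives the sharp form of the resonance result: the exponent $a-r/2$ can be lowered to $a-2r/\pi$, and resonance cannot lower it further.

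\paragraph{\textmd{\textit{Overview of the technique}}}

As in~\cite{GG1}, we work with (\ref{ode}) and treat an initial interval of length $1/\lambda$ by comparison with the case $\lambda=0$. After that interval we use the modified energy $v'^{2}+\lambda^{2}v^{2}+h(t)vv'$. Energies of this form, with an auxiliary function $h$ of bounded variation, are classical in the study of asymptotic stability; see Pucci and Serrin~\cite{PS}, and also~\cite{HT} for the interplay between small and large damping. We choose $h$ so that it interpolates between $b_{1}$ and $2\lambda^{2}/b_{2}$. By monotonicity, the total variation of $h/\lambda$ is then bounded by an absolute constant.

For the estimate from below we alternate the two mechanisms described above. At a fixed frequency the two estimates do not match, because of the times when $b_{1}b_{2}$ is comparable with $\lambda^{2}$. The decisive observation is that these times give a bounded contribution at any frequency that almost maximizes the estimate from above.

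Theorem~\ref{thm:res} relies on the polar coordinates and on the feedback construction of~\cite{GG1}, with a square wave in place of the cosine. A pointwise inequality shows that no other coefficient does worse.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:statements} contains the statements, and Section~\ref{sec:real} three lemmas on real functions. Equation (\ref{ode}) is studied in Section~\ref{sec:ODEs}, and we return to (\ref{eqn:main}) in Section~\ref{sec:PDEs}.

\section{Statements}\label{sec:statements}

\paragraph{\textmd{\textit{Functional setting}}}

All damping coefficients are measurable, non-negative and locally bounded. By the spectral theorem, (\ref{eqn:main}) has a unique solution that is continuous in $D(A^{1/2})$ and of class $C^{1}$ in $H$. We write $\Spec(A)$ for the spectrum of $A$.

We call $(b_{1},b_{2})$ a \emph{monotone pair} if $b_{1},b_{2}:[t_{0},+\infty)\to[0,+\infty)$ satisfy $b_{1}\leq b_{2}$, and each of them is either nonincreasing or nondecreasing. We denote by $\cB$ the set of measurable functions satisfying (\ref{hp:b}), and we set
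\[
\cW(t):=\sup\{\cE_{b}(t):b\in\cB\}.
\]
For $t\geq t_{0}$ and $\lambda>0$ we define
\begin{gather*}
\Lambda(t):=\exp\left(-\int_{t_{0}}^{t}b_{1}(s)\,ds\right),
\qquad
g(\lambda):=\lambda\left(1+\int_{t_{0}}^{t_{0}+1/\lambda}\Lambda(s)\,ds\right),
\\
k_{\lambda}(t):=\frac{\lambda^{2}b_{1}(t)}{\lambda^{2}+b_{1}(t)b_{2}(t)},
\qquad
K(\lambda,t):=\int_{t_{0}}^{t}k_{\lambda}(s)\,ds,
\end{gather*}
and the \emph{rate function}
\begin{equation}
\Phi(t):=\sup_{0<\lambda\leq 1}g(\lambda)^{2}e^{-K(\lambda,t)}.
\label{defn:Phi}
\end{equation}
One can think of $g(\lambda)^{2}$ as the energy left at frequency $\lambda$ after a time $1/\lambda$, and of $k_{\lambda}$ as the slowest rate of dissipation afterwards.

\paragraph{\textmd{\textit{Main results}}}

\begin{thm}[Optimal decay between monotone bounds]\label{thm:main}
There is an absolute constant $c_{0}>0$ such that the following holds for every monotone pair and every $t\geq t_{0}$.
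\begin{enumerate}
\item (Estimate from above). For every non-negative self-adjoint operator $A$,
\[
\cW(t)\leq 600\,\Phi(t).
\]
\item (Optimality). If $[0,1]\subseteq\Spec(A)$, then
\[
\cW(t)\geq c_{0}\,\Phi(t).
\]
\end{enumerate}
\end{thm}

The choice $b_{1}=b_{2}$ is allowed, and gives the decay rate for every monotone damping coefficient. For the model bounds the supremum in (\ref{defn:Phi}) can be computed. When $b_{2}>0$ we set
\begin{equation}
Q(t):=1+\int_{t_{0}}^{t}\frac{ds}{b_{2}(s)},
\qquad
\Psi(t):=g\left(Q(t)^{-1/2}\right)^{2}.
\label{defn:Q}
\end{equation}
The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants for large $t$ (or for small $\lambda$).

\begin{cor}[Model bounds]\label{cor:model}
Let $b_{1}\leq b_{2}$ be as in Table~\ref{table}, with $m,M>0$, and with $t_{0}>1$ in the first row. Then
\begin{equation}
\Phi(t)\asymp\max\{\Lambda(t),\Psi(t)\},
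\label{th:model}
\end{equation}
and this quantity has the order shown in the table.

In particular, if $[0,1]\subseteq\Spec(A)$, then for the bounds (\ref{hp:open}) with $M\geq mt_{0}^{m-2}$ we have
\[
\cW(t)\asymp
\begin{cases}
t^{-m^{2}} & \text{if }0<m<1,\\
t^{-1}\log^{2}t & \text{if }m=1,\\
t^{-m} & \text{if }1<m<2.
\end{cases}
\]
The corresponding estimates from above hold for every $A$.
\end{cor}

\begin{table}[ht]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c||c|c|c|}
\hline
 & & $b_{2}=M/t^{p}$ & $b_{2}=M/t^{p}$ & \\[-1.5ex]
$b_{1}$ & $g(\lambda)$ & $0<p\leq 1$ & $-1<p\leq 0$ & $b_{2}=Mt$\\
\hline\hline
$m/(t\log t)$ & $|\log\lambda|^{-m}$ & $(\log t)^{-m}$ & $(\log t)^{-m}$ & $(\log\log t)^{-2m}\ \star$\\
\hline
$m/t$, \ $m<1$ & $\lambda^{m}$ & $t^{-m}$ & $t^{-m(1+p)}\ \star$ & $(\log t)^{-m}\ \star$\\
\hline
$1/t$ & $\lambda|\log\lambda|$ & $t^{-1}$ & $t^{-(1+p)}\log^{2}t\ \star$ & $(\log\log t)^{2}/\log t\ \star$\\
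\hline
$m/t$, \ $m>1$ & $\lambda$ & $t^{-\min\{m,1+p\}}$ & $t^{-(1+p)}$ & $1/\log t$\\
\hline
$m/t^{q}$, \ $-1\leq q<1$ & $\lambda$ & $t^{-(1+p)}$ & $t^{-(1+p)}$ & $1/\log t$\\
\hline
\end{tabular}
\caption{order of $g(\lambda)$ as $\lambda\to 0^{+}$, and of $\Phi(t)$ as $t\to+\infty$. A star marks a rate that is slower than the rates of both bounds (except for $p=0$ in the second row).}
\label{table}
\end{table}

The coefficient that almost attains $\cW(t)$ depends on $t$. The next result shows that $\Phi$ cannot be improved even if constants are allowed to depend on the coefficient and on the solution.

\begin{thm}[One coefficient and one solution]\label{thm:single}
Let $(b_{1},b_{2})$ be a monotone pair, let $[0,1]\subseteq\Spec(A)$, and let $\omega$ be a positive function with $\omega(t)/\Phi(t)\to 0$ as $t\to+\infty$.

Then there exist $\chi:[t_{0},+\infty)\to[0,1]$ of class $C^{\infty}$, and a solution to (\ref{eqn:main}) with $b=b_{1}+\chi(b_{2}-b_{1})$, such that
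\[
\limsup_{t\to+\infty}\frac{E_{u}(t)}{\omega(t)}=+\infty.
\]
\end{thm}

In the last result the mean of the coefficient is prescribed as well.

\begin{thm}[Optimal resonance]\label{thm:res}
Let $0\leq m<a<M$ be real numbers, and set
\[
\vartheta:=\frac{a-m}{M-m},
\qquad
\sigma:=a-\frac{M-m}{\pi}\sin(\pi\vartheta)\in(m,a).
\]
Consider the coefficients that satisfy, for some real number $B$,
\begin{equation}
\frac{m}{t}\leq b(t)\leq\frac{M}{t}
\qquad\text{and}\qquad
\left|\int_{t_{0}}^{t}\left(b(s)-\frac{a}{s}\right)ds\right|\leq B
\qquad\forall t\geq t_{0}.
\label{hp:res}
\end{equation}
\begin{enumerate}
\item (Estimate from above). Each of them satisfies $\cE_{b}(t)\leq\Gamma_{1}t^{-\min\{\sigma,2\}}$ for all $t\geq t_{0}$, where $\Gamma_{1}$ depends only on $t_{0}$, $m$, $a$, $M$, $B$.

\item (Optimality). If $A\neq 0$, then one of them is of class $C^{\infty}$, makes the integral in (\ref{hp:res}) convergent as $t\to+\infty$, and satisfies $\cE_{b}(t)\geq\Gamma_{2}t^{-\sigma}$ for some $\Gamma_{2}>0$ and all $t\geq t_{0}$.
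\end{enumerate}
\end{thm}

For $m=a-r$ and $M=a+r$ we find $\sigma=a-2r/\pi$. When $\sigma>2$, the exponent $2$ in statement~(1) is attained by $b=a/t$ if $[0,1]\subseteq\Spec(A)$.

\begin{rmk}[Dependence on the upper bound]
Replacing $b_{2}$ by $Lb_{2}$, with $L\geq 1$, turns $k_{\lambda}$ into $k_{\lambda/\sqrt{L}}$. Since $g(\lambda)/\lambda$ is nonincreasing, $\Phi$ grows at most by the factor $L$. Thus we recover \cite[Theorem~2.1]{GG1} with a constant that is linear in $M$ rather than exponential.
\end{rmk}

\begin{rmk}[Coercive operators]
If $A\geq\lambda_{0}^{2}>0$, then Proposition~\ref{prop:above} below and the inequality $k_{\lambda}\geq b_{1}-b_{1}^{2}b_{2}/\lambda^{2}$ give
\[
E_{u}(t)\leq 3e^{4}E_{u}(t_{0})\,\Lambda(t)\exp\left(\frac{1}{\lambda_{0}^{2}}\int_{t_{0}}^{t}b_{1}(s)^{2}b_{2}(s)\,ds\right).
\]
For $m/t\leq b\leq M/t^{p}$ this is $O(t^{-m})$ for all $m>0$ and $p>-1$. The negative answer for (\ref{hp:open}) is therefore due to low frequencies only.
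\end{rmk}

\begin{rmk}[Monotonicity cannot be dropped]
Let $b_{1}=b_{2}=b$ be the coefficient of Theorem~\ref{thm:res}(2), with $a<2$. For $\lambda\leq 1$ we have $g(\lambda)^{2}\leq C\lambda^{a}$, and integrating $k_{\lambda}\geq b-b^{3}/\lambda^{2}$ from time $t_{0}+1/\lambda$ on gives $K(\lambda,t)\geq a\log(\lambda t)-C$. Hence $\Phi(t)=O(t^{-a})$, while $\cE_{b}(t)\geq\Gamma_{2}t^{-\sigma}$ with $\sigma<a$.
\end{rmk}

\paragraph{\textmd{\textit{The key tool}}}

Let $\cE_{b,\lambda}(t)$ denote the quantity (\ref{defn:cE}) for equation (\ref{ode}), that is, for $H=\re$ and $A=\lambda^{2}$. The theorems above are deduced from the following scalar statements.

\begin{prop}\label{prop:main}
There is an absolute constant $c_{0}>0$ for which the following statements hold.
\begin{enumerate}
\item For every monotone pair, $b\in\cB$, $\lambda\geq 0$ and $t\geq t_{0}$, we have $\cE_{b,\lambda}(t)\leq 600\,\Phi(t)$.

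\item For every monotone pair and every $t\geq t_{0}$, there exist $\lambda\in(0,1]$ and $b\in\cB$ such that $\cE_{b,\lambda}(t)\geq c_{0}\Phi(t)$.

\item If $b$ satisfies (\ref{hp:res}), then $\cE_{b,\lambda}(t)\leq\Gamma_{1}t^{-\min\{\sigma,2\}}$ for all $\lambda\geq 0$ and $t\geq t_{0}$, where $\Gamma_{1}$ depends only on $t_{0}$, $m$, $a$, $M$, $B$.

\item For every $\lambda>0$, the conclusion of Theorem~\ref{thm:res}(2) holds with $\cE_{b,\lambda}$ in place of $\cE_{b}$.
\end{enumerate}
\end{prop}

\section{The rate function and oscillating integrals}\label{sec:real}

The quantity $g(\lambda)-\lambda$ is the mean of the nonincreasing function $\Lambda$ over $[t_{0},t_{0}+1/\lambda]$. From this and from the definition we see that
\begin{equation}
g\text{ is nondecreasing},
\qquad
g(\lambda)/\lambda\text{ is nonincreasing},
\qquad
\lambda\leq g(\lambda)\leq 1+\lambda.
\label{prop:g}
\end{equation}
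Moreover $k_{\lambda}$ is nondecreasing in $\lambda$, and from $b_{2}\geq b_{1}$ we obtain
\begin{equation}
k_{\lambda}\leq\frac{\lambda^{2}b_{1}}{\lambda^{2}+b_{1}^{2}}\leq\frac{\lambda}{2}.
\label{prop:k}
\end{equation}

The gap between our estimates from above and from below at frequency $\lambda$ is measured by the function $d_{\lambda}$ in
\begin{equation}
y:=\frac{b_{1}b_{2}}{\lambda^{2}},
\qquad
k_{\lambda}=\frac{b_{1}}{1+y},
\qquad
d_{\lambda}:=\frac{b_{1}y}{(1+y)^{2}}.
\label{defn:d}
\end{equation}

\begin{lemma}[Almost maximizing frequencies]\label{lemma:max}
Fix $t\geq t_{0}$, and set $F(\lambda):=g(\lambda)^{2}e^{-K(\lambda,t)}$. If $\lambda>0$ satisfies $F(\lambda/2)\leq 2F(\lambda)$, then
\[
\int_{t_{0}}^{t}d_{\lambda}(s)\,ds\leq 3.
\]
\end{lemma}

\begin{proof}
By (\ref{prop:g}) we have $g(\lambda/2)\geq g(\lambda)/2$, so the assumption gives $K(\lambda,t)-K(\lambda/2,t)\leq\log 8$. On the other hand
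\[
k_{\lambda}-k_{\lambda/2}=\frac{3b_{1}y}{(1+y)(1+4y)}\geq\frac{3}{4}d_{\lambda}.
\]
The conclusion follows because $\frac{4}{3}\log 8<3$.
\end{proof}

The second lemma is used to evaluate $\Phi$.

\begin{lemma}\label{lemma:Phi}
Let $(b_{1},b_{2})$ be a monotone pair with $b_{2}>0$, and let $Q$ and $\Psi$ be as in (\ref{defn:Q}). Then
\begin{equation}
\Phi(t)\geq\max\{\Lambda(t),\Psi(t)/e\}.
\label{Phi-below}
\end{equation}
If $h$ is measurable, $0\leq h\leq b_{1}$, and $hb_{2}Q\leq L$ for some constant $L$, then
\begin{equation}
\Phi(t)\leq e^{L^{2}}\max_{t_{0}\leq s\leq t}\Psi(s)\exp\left(-\int_{s}^{t}h(\tau)\,d\tau\right).
\label{Phi-above}
\end{equation}
\end{lemma}

\begin{proof}
For (\ref{Phi-below}), take first $\lambda=1$ and use $k_{1}\leq b_{1}$, then take $\lambda=Q(t)^{-1/2}$ and use $k_{\lambda}\leq\lambda^{2}/b_{2}$.

For (\ref{Phi-above}), the frequencies $\lambda\leq Q(t)^{-1/2}$ contribute at most $\Psi(t)$ to (\ref{defn:Phi}). Any other $\lambda\leq 1$ equals $Q(s)^{-1/2}$ for some $s\in[t_{0},t]$. Then $g(\lambda)^{2}=\Psi(s)$, and almost everywhere
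\[
k_{\lambda}\geq\frac{\lambda^{2}h}{\lambda^{2}+hb_{2}}\geq h-\frac{h^{2}b_{2}}{\lambda^{2}}\geq h-L^{2}Q(s)\frac{Q'}{Q^{2}}.
\]
Integration over $[s,t]$ gives $K(\lambda,t)\geq\int_{s}^{t}h-L^{2}$.
\end{proof}

In particular, (\ref{Phi-below}) shows that $\Phi$ does not tend to $0$ if $b_{1}$ or $1/b_{2}$ is integrable. The last lemma is needed only for Theorem~\ref{thm:res}. It extends \cite[Lemma~3.3]{GG1} from cosines to bounded periodic functions.

\begin{lemma}[Oscillating integrals]\label{lemma:osc}
Let $\lambda$, $M$, $s$ be positive numbers with $\lambda s\geq M$. Let $\theta$ be a Lipschitz function on $[s,+\infty)$ with $|\theta'(t)-\lambda|\leq M/(2t)$ almost everywhere. Let $f$ be a bounded, $\pi$-periodic Borel function with zero mean. Then
\[
\left|\int_{s}^{t}\frac{f(\theta(\tau))}{\tau}\,d\tau\right|\leq\frac{(2\pi+M)\sup|f|}{\lambda s}
\qquad\forall t\geq s,
\]
and the integral converges as $t\to+\infty$.
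\end{lemma}

\begin{proof}
The function $P(x):=\int_{0}^{x}f$ satisfies $|P|\leq\pi\sup|f|$. Since $\theta'\geq\lambda/2$, the function $\theta$ is bi-Lipschitz, and almost everywhere
\[
\lambda f(\theta)=[P(\theta)]'+f(\theta)(\lambda-\theta').
\]
We divide by $\tau$ and integrate. After an integration by parts, the first term contributes at most $2\sup|P|/s$ in absolute value. The second contributes at most $M\sup|f|/(2s)$. Convergence follows from Cauchy's criterion, since $s$ can be replaced by any larger number.
\end{proof}

\section{Estimates for a family of ODEs}\label{sec:ODEs}

In this section $v$ solves (\ref{ode}) and $E:=v'^{2}+\lambda^{2}v^{2}$. Since $E'=-2bv'^{2}$, we have
\begin{equation}
-2bE\leq E'\leq 0.
\label{est:crude}
\end{equation}
If $\lambda>0$ and $v\not\equiv 0$, we write $\lambda v=\sqrt{E}\cos\theta$ and $v'=-\sqrt{E}\sin\theta$, as in~\cite{GG1}. The phase $\theta$ is locally Lipschitz, and almost everywhere
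\begin{equation}
\theta'=\lambda-b\sin\theta\cos\theta,
\qquad
(\log E)'=-b\,(1-\cos 2\theta).
\label{polar}
\end{equation}

Taking $\lambda t$ as the new time variable reduces (\ref{ode}) to the case $\lambda=1$, with $b$, $b_{1}$, $b_{2}$ divided by $\lambda$. This does not change ratios of energies, or the integrals of $k_{\lambda}$ and $d_{\lambda}$. We refer to this reduction as rescaling.

\subsection{Estimates in the initial interval}

Let us set $\Lambda_{b}(t):=\exp(-\int_{t_{0}}^{t}b)$ and $G_{b}(t):=\int_{t_{0}}^{t}\Lambda_{b}$. The next lemma is a two-sided variant of \cite[Proposition~4.1]{GG1}.

\begin{lemma}\label{lemma:initial}
Let $\lambda\geq 0$ and $t>t_{0}$ satisfy $\delta:=\lambda(t-t_{0})\leq 1$.
\begin{enumerate}
\item If $v(t_{0})\geq 0$ and $v'(t_{0})=1$, then with $w:=v(t_{0})+G_{b}$ we have
\begin{equation}
\left(1-\frac{\delta^{2}}{2}\right)w(t)\leq v(t)\leq w(t),
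\qquad
-\lambda\delta w(t)\leq v'(t)\leq\Lambda_{b}(t).
\label{initial-1}
\end{equation}
\item Every solution satisfies
\begin{equation}
E(t)\leq 2\left(\frac{1+G_{b}(t)}{t-t_{0}}\right)^{2}\left(v(t_{0})^{2}+v'(t_{0})^{2}\right).
\label{initial-2}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In the setting of~(1), $v$ is positive just after $t_{0}$, and
\[
v'(s)=\Lambda_{b}(s)-\lambda^{2}\int_{t_{0}}^{s}\frac{\Lambda_{b}(s)}{\Lambda_{b}(\tau)}v(\tau)\,d\tau.
\]
Up to the first zero of $v$ after $t_{0}$, this gives $v'\leq\Lambda_{b}$, and hence $v\leq w$. Since $w$ is increasing and $\Lambda_{b}$ is nonincreasing, it then gives $v'(s)\geq\Lambda_{b}(s)-\lambda^{2}(s-t_{0})w(s)$. Integrating, we obtain (\ref{initial-1}) up to that zero. As long as $\delta\leq 1$ we thus have $v\geq w/2>0$, so the zero does not occur in this range.

For~(2), set $\nu:=1/(t-t_{0})\geq\lambda$, and note that $\Lambda_{b}(t)\leq\nu G_{b}(t)$. By~(1), the solution with data $(0,1)$ has energy at most $2\nu^{2}G_{b}(t)^{2}$ at time $t$. By (\ref{est:crude}), the solution with data $(1,0)$ has energy at most $\lambda^{2}\leq\nu^{2}$. Linearity and the Cauchy--Schwarz inequality give (\ref{initial-2}).
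\end{proof}

\subsection{Estimates from above}

Let $\lambda=1$, let $h$ be a $C^{1}$ function with values in $[0,1]$, and set $V:=E+hvv'$. Then
\begin{equation}
\left(1-\frac{h}{2}\right)E\leq V\leq\left(1+\frac{h}{2}\right)E,
\qquad
v^{2}\leq\frac{4}{3}V,
\qquad
|vv'|\leq V,
\label{V-equiv}
\end{equation}
and differentiation gives
\begin{equation}
V'=-hV-(b-h)\left(2v'^{2}+hvv'\right)+h'vv'.
\label{V'}
\end{equation}

\begin{prop}[Decay at a fixed frequency]\label{prop:above}
For every monotone pair, every $b\in\cB$ and every $\lambda>0$, all solutions to (\ref{ode}) satisfy
\[
E(t)\leq 3e^{4}E(s)\exp\left(-\int_{s}^{t}k_{\lambda}(\tau)\,d\tau\right)
\qquad
\forall t\geq s\geq t_{0}.
\]
\end{prop}

\begin{proof}
By rescaling we assume that $\lambda=1$. We can also assume that $b$, $b_{1}$, $b_{2}$ are smooth. Indeed, convolution with a common one-sided mollifier preserves order and monotonicity, and both sides of the estimate pass to the limit.

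With $y=b_{1}b_{2}$, we choose
\[
h:=\frac{2b_{1}}{2+y}.
\]
Then $h\leq b_{1}\leq b$, $hb_{2}\leq 2$, and $h\leq 2b_{1}/(2+b_{1}^{2})\leq 1$. Since
\[
-(2v'^{2}+hvv')\leq\frac{h^{2}v^{2}}{8}\leq\frac{h^{2}V}{6}
\qquad\text{and}\qquad
0\leq b-h\leq b_{2},
\]
identity (\ref{V'}) gives $V'\leq(-h+b_{2}h^{2}/6+|h'|)V$. Now
\[
h-\frac{b_{2}h^{2}}{6}=b_{1}\,\frac{4+4y/3}{(2+y)^{2}}\geq\frac{b_{1}}{1+y}=k_{1},
\]
so that $V'\leq(-k_{1}+|h'|)V$. Moreover, since $y\geq b_{1}^{2}$,
\[
|h'|=\left|\frac{4b_{1}'}{(2+y)^{2}}-\frac{h^{2}}{2}b_{2}'\right|\leq\frac{|b_{1}'|}{1+b_{1}^{2}}+\frac{2|b_{2}'|}{\max\{4,b_{2}^{2}\}}.
\]
Both bounds are monotone, and therefore
\[
\int_{s}^{t}|h'|\leq\int_{0}^{+\infty}\frac{dx}{1+x^{2}}+\int_{0}^{+\infty}\frac{2\,dx}{\max\{4,x^{2}\}}=\frac{\pi}{2}+2<4.
\]
We conclude by integrating the differential inequality and using $E/2\leq V\leq 3E/2$.
\end{proof}

\subsection{Estimates from below}

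We first quantify the two mechanisms described in the introduction.

\begin{lemma}[Small damping]\label{lemma:small}
Let $\lambda=1$. If $b$ is monotone and $0\leq b\leq\beta\leq 1$ in $(s,t)$, then
\[
E(t)\geq E(s)\exp\left(-3\beta-\int_{s}^{t}b(\tau)\,d\tau\right).
\]
\end{lemma}

\begin{proof}
By approximation we assume that $b$ is smooth. With $h=b$, identity (\ref{V'}) gives $V'\geq-(b+|b'|)V$, and $\int_{s}^{t}|b'|\leq\beta$. We conclude by (\ref{V-equiv}), because $(1-\beta/2)/(1+\beta/2)\geq e^{-2\beta}$.
\end{proof}

\begin{lemma}[Large damping]\label{lemma:large}
Let $\lambda=1$ and $\beta\in(0,2]$. Assume that $b$ is monotone and $b\geq\beta+1/\beta$ in $(s,t)$. If $v(s)\neq 0$ and $-v'(s)/v(s)\leq\beta$, then
\[
E(t)\geq v(t)^{2}\geq v(s)^{2}\exp\left(-\beta-10\int_{s}^{t}\frac{d\tau}{b(\tau)}\right).
\]
\end{lemma}

\begin{proof}
As long as $v\neq 0$, the function $z:=-v'/v$ solves
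\[
z'=1-bz+z^{2}.
\]
The constant $\beta$ is a supersolution of this equation, and $z'\geq 1$ where $z\leq 0$. Hence $\min\{z(s),0\}\leq z\leq\beta$, and $v$ does not vanish in $[s,t]$. The function $z$ can be negative only in an initial subinterval, where $v^{2}$ increases. Discarding that subinterval, we assume that $0\leq z\leq\beta$ in $[s,t]$. Then
\[
\log\frac{v(s)^{2}}{v(t)^{2}}=2\int_{s}^{t}z=2\int_{s}^{t}\frac{1+z^{2}}{b}-2\int_{s}^{t}\frac{z'}{b}.
\]
In the first integral on the right we have $1+z^{2}\leq 5$. The function $1/b$ is monotone with values in $(0,1/2]$, and the oscillation of $z$ is at most $\beta$. By the second mean value theorem, the last integral is at most $\beta/2$ in absolute value.
\end{proof}

The product $b_{1}b_{2}$ may cross the level $\lambda^{2}$ many times. We organize the switches between the two mechanisms dyadically, so that their costs are summable.

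\begin{prop}[Slow decay at a fixed frequency]\label{prop:below}
Let $(b_{1},b_{2})$ be a monotone pair, let $\lambda>0$, and let $s\geq t_{0}$. Assume that either $b_{1}$ is nonincreasing, or $b_{1}\geq 2\lambda$ in $[s,+\infty)$. Let data at time $s$ be given, with $v(s)>0$ and $v'(s)\geq-\lambda v(s)$.

Then there is a measurable $b$ on $[s,+\infty)$, with $b(t)\in\{b_{1}(t),b_{2}(t)\}$, such that
\[
E(t)\geq e^{-153}\lambda^{2}v(s)^{2}\exp\left(-\int_{s}^{t}\left(k_{\lambda}(\tau)+20\,d_{\lambda}(\tau)\right)d\tau\right)
\qquad\forall t\geq s.
\]
\end{prop}

\begin{proof}
By rescaling we assume that $\lambda=1$, and we write $k$ and $d$ for $k_{1}$ and $d_{1}$. From (\ref{defn:d}) we obtain
\begin{align}
10/b_{2}&=10(1+1/y)^{2}d\leq 20d &&\text{if }y\geq 5/2,\label{y-large}\\
b_{1}&=k+(1+y)d\leq k+6d &&\text{if }y\leq 5,\label{y-small}\\
2b_{1}&=2(1+y)^{2}d/y\leq 15d &&\text{if }1\leq y\leq 5.\label{y-middle}
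\end{align}

If $b_{1}\geq 2$ in $[s,+\infty)$, then $y\geq 4$. We take $b=b_{2}$, and conclude by (\ref{y-large}) and Lemma~\ref{lemma:large} with $\beta=1$.

Now let $b_{1}$ be nonincreasing, and set $\beta_{j}:=2^{1-j}$ for $j\geq 0$. The half-line $[s,+\infty)$ is the union of the consecutive, possibly empty, intervals
\[
I_{-1}:=\{b_{1}>2\},
\qquad
I_{j}:=\{\beta_{j}/2<b_{1}\leq\beta_{j}\}\quad(j\geq 0),
\qquad
I_{\infty}:=\{b_{1}=0\}.
\]
Since $b_{2}$ is monotone, each $I_{j}$ with $j\geq 0$ splits into the two intervals
\[
I_{j}':=I_{j}\cap\{b_{2}<5/\beta_{j}\},
\qquad
I_{j}'':=I_{j}\cap\{b_{2}\geq 5/\beta_{j}\}.
\]
We have $y\leq 5$ in $I_{j}'$, and $y\geq 5/2$ in $I_{j}''$.

We define $b$ on these intervals in chronological order, and we follow the continuous function
\[
R(t):=\log E(t)+\int_{s}^{t}(k+20d).
\]
We say that an interval \emph{costs} at most $c$ if, throughout the interval, $R$ is at least its value at the left endpoint minus $c$.

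\emph{The interval $I_{-1}$.} We take $b=b_{2}$. As in the first case, $R\geq\log v(s)^{2}-1$ in this interval. The same inequality holds at time $s$ if $I_{-1}$ is empty.

\emph{The intervals $I_{j}'$.} We take $b=b_{1}$. If $j\geq 1$, the cost is at most $3\beta_{j}$ by Lemma~\ref{lemma:small} and (\ref{y-small}). If $j=0$, then $y\geq b_{1}^{2}>1$, and the cost is zero by (\ref{est:crude}) and (\ref{y-middle}).

\emph{The intervals $I_{j}''$.} We wait, with $b=b_{1}$, until the first time when $\tan\theta=-v'/v$ belongs to $[0,\beta_{j}]$. If this happens within the interval, we take $b=b_{2}$ in the remaining part.

While we wait, (\ref{polar}) gives $\theta'\geq 1/5$. Indeed, if $j\geq 1$ then $b_{1}\leq 1$. If $j=0$, then $b_{1}\leq 2$, and $\sin\theta\cos\theta\leq 2/5$ as long as $\tan\theta\notin[0,2]$. The wait is over by the time $\theta$ meets a multiple of $\pi$, so it lasts at most $5\pi$. By (\ref{est:crude}) it costs at most $10\pi\beta_{j}$.

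At the switching time we have $v^{2}\geq E/(1+\beta_{j}^{2})\geq e^{-2\beta_{j}}E$. Since $b_{2}\geq 5/\beta_{j}\geq\beta_{j}+1/\beta_{j}$, Lemma~\ref{lemma:large} applies with $\beta=\beta_{j}$. By (\ref{y-large}), the remaining part costs at most $3\beta_{j}$. Thus $I_{j}''$ costs at most $35\beta_{j}$.

\emph{The interval $I_{\infty}$.} We take $b=b_{1}=0$, at no cost.

Since $\sum_{j\geq 0}\beta_{j}=4$, we obtain $R(t)\geq\log v(s)^{2}-1-38\cdot 4$ for every $t\geq s$, which is the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\subsubsection*{Statement~(1)}

Let $v'(t_{0})^{2}+(1+\lambda^{2})v(t_{0})^{2}\leq 1$. Since $g(1)\geq 1$, we have $\Phi(t)\geq e^{-K(1,t)}$. This settles two cases.
\begin{itemize}
\item If $t\leq t_{0}+1$, then $E(t)\leq 1\leq e^{1/2}\Phi(t)$ by (\ref{prop:k}).
\item If $\lambda\geq 1$, then $E(t)\leq 3e^{4}e^{-K(\lambda,t)}\leq 3e^{4}\Phi(t)$ by Proposition~\ref{prop:above}.
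\end{itemize}

In the remaining case we set
\[
\nu:=\max\left\{\lambda,\frac{1}{t-t_{0}}\right\}\in(0,1),
\qquad
s:=t_{0}+\frac{1}{\nu}\leq t.
\]
Since $\Lambda_{b}\leq\Lambda$, estimate (\ref{initial-2}) gives $E(s)\leq 2g(\nu)^{2}$. By (\ref{prop:k}) we have $K(\nu,s)\leq 1/2$. Now either $s=t$, or $\nu=\lambda$ and Proposition~\ref{prop:above} applies. In both cases
\[
E(t)\leq 3e^{4}E(s)\,e^{K(\nu,s)-K(\nu,t)}\leq 6e^{9/2}g(\nu)^{2}e^{-K(\nu,t)}\leq 600\,\Phi(t).
\]
\qed

\subsubsection*{Statement~(2)}

\paragraph{\textmd{\textit{Choice of the frequency}}}

Fix $t\geq t_{0}$, and let $F$ be as in Lemma~\ref{lemma:max}. If $b_{1}$ is nonincreasing, we set $\lambda_{*}:=1$. Otherwise $b_{1}$ is nondecreasing and not identically zero. In this case we define $T>0$ by $\int_{t_{0}}^{t_{0}+T}b_{1}=1$, and we set $\lambda_{*}:=\min\{1,1/(2T)\}$.

If $\lambda_{*}<1$, then $g(\lambda_{*})\geq 1/(2e)$, because $\Lambda\geq 1/e$ in $[t_{0},t_{0}+T]$. Since $g\leq 2$ in $(0,1]$ and $K$ is nondecreasing in $\lambda$, it follows that $F\leq 16e^{2}F(\lambda_{*})$ in $[\lambda_{*},1]$. In all cases we can therefore choose $\lambda\in(0,\lambda_{*}]$ with
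\begin{equation}
F(\lambda)\geq\frac{1}{2}\sup_{(0,\lambda_{*}]}F\geq\frac{\Phi(t)}{32e^{2}}.
\label{choice}
\end{equation}
Then $F(\lambda/2)\leq 2F(\lambda)$, and Lemma~\ref{lemma:max} gives $\int_{t_{0}}^{t}d_{\lambda}\leq 3$.

\paragraph{\textmd{\textit{Choice of the coefficient}}}

Let $s:=t_{0}+1/(2\lambda)$. We take $b=b_{1}$ in $[t_{0},s)$, and the data $v(t_{0})=v'(t_{0})=1$. Since $\Lambda$ is nonincreasing,
\[
w(s)=1+\int_{t_{0}}^{s}\Lambda\geq\frac{g(\lambda)}{2\lambda}.
\]
From (\ref{initial-1}) with $\delta=1/2$ we obtain
\[
\lambda v(s)\geq\frac{7}{8}\lambda w(s)\geq\frac{g(\lambda)}{3},
\qquad
v'(s)\geq-\frac{\lambda}{2}w(s)\geq-\lambda v(s).
\]
If $b_{1}$ is not nonincreasing, then $s\geq t_{0}+T$, and hence $b_{1}\geq 1/T\geq 2\lambda$ in $[s,+\infty)$. So Proposition~\ref{prop:below} applies in all cases, and we use it to define $b$ in $[s,+\infty)$.

\paragraph{\textmd{\textit{Conclusion}}}

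If $t\leq s$, then $E(t)\geq E(s)\geq F(\lambda)/9$. If $t\geq s$, then
\[
E(t)\geq e^{-153}\,\frac{g(\lambda)^{2}}{9}\,e^{-K(\lambda,t)-60}=\frac{e^{-213}}{9}F(\lambda).
\]
The squared norm of the data is $2+\lambda^{2}\leq 3$, so (\ref{choice}) completes the proof.
\qed

\subsubsection*{Statement~(3)}

\paragraph{\textmd{\textit{The extremal square wave}}}

Let $\kappa:=\cos(\pi\vartheta)\in(-1,1)$, and set
\[
c_{*}(x):=
\begin{cases}
M & \text{if }\cos 2x>\kappa,\\
m & \text{otherwise}.
\end{cases}
\]
In the period $[-\pi/2,\pi/2]$ the value $M$ is taken for $|x|<\pi\vartheta/2$. Denoting the mean over a period by $\langle\cdot\rangle$, we find
\begin{equation}
\langle c_{*}\rangle=a,
\qquad
\langle c_{*}(x)\cos 2x\rangle=\frac{M-m}{\pi}\sin(\pi\vartheta)=a-\sigma.
\label{means}
\end{equation}
For every $c\in[m,M]$ and every $x\in\re$ we have $(c-c_{*}(x))(\kappa-\cos 2x)\geq 0$. Equivalently,
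\begin{equation}
c\,(1-\cos 2x)\geq(1-\kappa)c+f(x),
\qquad
f(x):=c_{*}(x)(\kappa-\cos 2x).
\label{pointwise}
\end{equation}
By (\ref{means}) we have $\langle f\rangle=\sigma-(1-\kappa)a$.

\paragraph{\textmd{\textit{Decay estimate}}}

Let $\mu:=\min\{\sigma,2\}$, and let $v\not\equiv 0$ be normalized as in statement~(1). The letter $C$ denotes constants that depend only on $t_{0}$, $m$, $a$, $M$, $B$. We set $s:=t_{0}+(1+M)/\lambda$, with $s=+\infty$ if $\lambda=0$.

We claim that $E(t)\leq Ct^{-\mu}$ for $t\leq s$. This is clear if $t\leq t_{0}+1$. For larger $t$, we note that $\Lambda_{b}(t)\leq e^{B}(t_{0}/t)^{a}$ and $a>\mu$, and hence $1+G_{b}(t)\leq Ct^{1-\mu/2}$. The claim follows from (\ref{initial-2}) at time $t_{0}+(t-t_{0})/(1+M)$, because $E$ is nonincreasing.

For $t\geq s$ we use (\ref{polar}), then (\ref{pointwise}) with $c=\tau b(\tau)$, and finally (\ref{hp:res}) and Lemma~\ref{lemma:osc} for $f-\langle f\rangle$. We obtain
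\[
\log\frac{E(s)}{E(t)}\geq(1-\kappa)\int_{s}^{t}b(\tau)\,d\tau+\int_{s}^{t}\frac{f(\theta(\tau))}{\tau}\,d\tau\geq\sigma\log\frac{t}{s}-C.
\]
Therefore $E(t)\leq Cs^{-\mu}(s/t)^{\sigma}\leq Ct^{-\mu}$.
\qed

\subsubsection*{Statement~(4)}

Let $\zeta:\re\to[0,1]$ be a smooth function equal to $0$ in $(-\infty,0]$ and to $1$ in $[1,+\infty)$. Set
\[
c(t,x):=m+(M-m)\,\zeta\bigl(t(\cos 2x-\kappa)\bigr),
\]
and let $\theta$ be the global smooth solution to
\[
\theta'=\lambda-\frac{c(t,\theta)}{t}\sin\theta\cos\theta,
\qquad
\theta(t_{0})=-\frac{\pi}{2}.
\]
The coefficient $b(t):=c(t,\theta(t))/t$ is smooth and lies between $m/t$ and $M/t$. By uniqueness in (\ref{polar}), $\theta$ is the phase of the solution to (\ref{ode}) with data $(0,1)$.

The functions $b(t)$ and $c_{*}(\theta(t))/t$ differ only in the set
\[
\Omega:=\{t\geq t_{0}:0<\cos 2\theta(t)-\kappa<1/t\}.
\]
For large $t$ we have $\lambda/2\leq\theta'\leq 3\lambda/2$, and the zeros of $\cos 2x-\kappa$ are simple because $|\kappa|<1$. Hence $\Omega\cap[n,n+1]$ has measure $O(1/n)$, and $b(t)-c_{*}(\theta(t))/t$ is absolutely integrable.

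By (\ref{means}), the functions $c_{*}(x)-a$ and $c_{*}(x)(1-\cos 2x)-\sigma$ have zero mean. Lemma~\ref{lemma:osc} now shows that the integrals
\[
\int_{t_{0}}^{+\infty}\left(b(t)-\frac{a}{t}\right)dt,
\qquad
\int_{t_{0}}^{+\infty}\left(b(t)(1-\cos 2\theta(t))-\frac{\sigma}{t}\right)dt
\]
converge. The convergence of the first one gives (\ref{hp:res}). By (\ref{polar}), the convergence of the second one means that the positive continuous function $t^{\sigma}E(t)$ has a positive limit.
\qed

\section{From ODEs to PDEs (proof of main results)}\label{sec:PDEs}

\subsubsection*{Proof of Theorems~\ref{thm:main} and~\ref{thm:res}}

We use the standard identity
\begin{equation}
\cE_{b}(t)=\sup\left\{\cE_{b,\lambda}(t):\lambda\geq 0,\ \lambda^{2}\in\Spec(A)\right\}
\label{ode2pde}
\end{equation}
(see \cite[Proposition~2.1]{GG2}). The inequality $\leq$ follows by integrating the scalar estimates in a spectral representation of $A$. For the opposite one, take data $(v(t_{0})\phi,v'(t_{0})\phi)$, where $\phi$ is a unit vector with spectral support in a small neighborhood of $\lambda^{2}$, and use the continuous dependence of solutions to (\ref{ode}) on $\lambda$.

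By (\ref{ode2pde}), statements~(1) and~(2) of Proposition~\ref{prop:main} give Theorem~\ref{thm:main}. Statements~(3) and~(4) give Theorem~\ref{thm:res}, since $\Spec(A)$ contains a positive number when $A\neq 0$.
\qed

\subsubsection*{Proof of Corollary~\ref{cor:model}}

In the first row of Table~\ref{table} we have $\Lambda\asymp(\log t)^{-m}$. In the next three rows $\Lambda\asymp t^{-m}$ (with $m=1$ in the third row), and in the last row $\Lambda$ decays faster than any power. Integration gives the stated orders of $g$. As for the upper bound,
\begin{align*}
Q&\asymp t^{1+p}, & b_{2}Q&\asymp t &&\text{if }b_{2}=M/t^{p}\text{ with }p>-1,\\
Q&\asymp\log t, & b_{2}Q&\asymp t\log t &&\text{if }b_{2}=Mt.
\end{align*}
Substitution shows that the entries of the table are the orders of $\max\{\Lambda,\Psi\}$.

In view of (\ref{Phi-below}), it remains to bound $\Phi$ from above. In each case $b_{1}b_{2}Q$ either tends to $+\infty$ or is bounded.

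If it tends to $+\infty$, choose $T$ such that $b_{1}b_{2}Q\geq 1$ in $[T,+\infty)$. We apply (\ref{Phi-above}) with $h=0$ before $T$, and $h=1/(b_{2}Q)=Q'/Q$ after $T$. The product $\Psi Q$ is nondecreasing by (\ref{prop:g}), and therefore
\[
\Phi(t)\leq e\,Q(T)\max_{t_{0}\leq s\leq t}\frac{\Psi(s)Q(s)}{Q(t)}=e\,Q(T)\Psi(t).
\]

If it is bounded, we are in one of the first four rows, and we apply (\ref{Phi-above}) with $h=b_{1}$. The ratio $\Psi/\Lambda$ has the order of a product of powers of $t$, $\log t$ and $\log\log t$, and such a product is eventually monotone. Hence
\[
\Phi(t)\leq C\Lambda(t)\max_{t_{0}\leq s\leq t}\frac{\Psi(s)}{\Lambda(s)}\leq C'\max\{\Lambda(t),\Psi(t)\}.
\]

This proves (\ref{th:model}). The statement about (\ref{hp:open}) is the case $p=m-1$, combined with Theorem~\ref{thm:main}.
\qed

\subsubsection*{Proof of Theorem~\ref{thm:single}}

For $b\in\cB$, the quantity $N:=E_{u}+|u|^{2}$ satisfies $|N'|\leq(1+2b_{2})N$. So the evolution from $t_{0}$ to $T$ is an isomorphism of $D(A^{1/2})\times H$, and its squared norm and that of its inverse are at most
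\[
L(T):=\exp\left(\int_{t_{0}}^{T}(1+2b_{2}(s))\,ds\right).
\]
It follows that, if $b,\widetilde{b}\in\cB$ coincide in $[T,t]$, then
\begin{equation}
\cE_{b}(t)\geq L(T)^{-2}\,\cE_{\widetilde{b}}(t).
\label{glue}
\end{equation}
Moreover, $\cE_{b}(t)$ depends only on the restriction of $b$ to $(t_{0},t)$. By Duhamel's formula it is continuous with respect to this restriction in $L^{1}((t_{0},t))$.

We construct $\chi$ by induction, starting from $T_{0}:=t_{0}$. Suppose that $\chi$ is defined up to time $T_{n-1}$. Since $\omega/\Phi\to 0$, Theorem~\ref{thm:main} provides $T_{n}\geq T_{n-1}+1$ and $\widetilde{b}\in\cB$ with
\[
\cE_{\widetilde{b}}(T_{n})\geq 2n\,L(T_{n-1})^{2}\,\omega(T_{n}).
\]
Write $\widetilde{b}=b_{1}+\widetilde{\chi}(b_{2}-b_{1})$, where $\widetilde{\chi}$ is measurable with values in $[0,1]$. In $[T_{n-1},T_{n}]$ we let $\chi$ be a smooth function with values in $[0,1]$ that vanishes near the endpoints. If it is close enough to $\widetilde{\chi}$ in $L^{1}$, then (\ref{glue}) and continuity give
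\[
\cE_{b}(T_{n})\geq n\,\omega(T_{n}).
\]

The resulting function $\chi$ is smooth in $[t_{0},+\infty)$. The bounded linear maps
\[
(u_{0},u_{1})\mapsto\omega(T_{n})^{-1/2}\left(A^{1/2}u(T_{n}),u'(T_{n})\right)
\]
from $D(A^{1/2})\times H$ to $H\times H$ have norm at least $\sqrt{n}$. By the uniform boundedness principle, their values at some pair of initial data form an unbounded sequence.
\qed

\begin{thebibliography}{99}

\bibitem{AE} H.~S.~Aslan, M.~R.~Ebert. On the asymptotic behavior of the energy for evolution models with oscillating time-dependent damping. \emph{Asymptot. Anal.} (2023).

\bibitem{GG1} M.~Ghisi, M.~Gobbino. Resonance effects for linear wave equations with scale invariant oscillating damping. \emph{J. Differential Equations} \textbf{408} (2024), 64--93. Statements are numbered as in arXiv:2312.15531.

\bibitem{GG2} M.~Ghisi, M.~Gobbino. The model example of wave equation with oscillating scale-invariant damping. arXiv:2504.02400.

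\bibitem{GH} K.~Goto, F.~Hirosawa. On the energy decay estimate for the dissipative wave equation with very fast oscillating coefficient and smooth initial data. arXiv:2409.19889.

\bibitem{HT} L.~Hatvani, V.~Totik. Asymptotic stability of the equilibrium of the damped oscillator. \emph{Differential Integral Equations} \textbf{6} (1993), 835--848.

\bibitem{HN} F.~Hirosawa, D.~Nakajima. On the energy decay estimates for the weak dissipative wave equations with oscillating coefficient. arXiv:2505.07390.

\bibitem{Mat} A.~Matsumura. Energy decay of solutions of dissipative wave equations. \emph{Proc. Japan Acad. Ser. A Math. Sci.} \textbf{53} (1977), 232--236.

\bibitem{PS} P.~Pucci, J.~Serrin. Precise damping conditions for global asymptotic stability for nonlinear second order systems. \emph{Acta Math.} \textbf{170} (1993), 275--307.

\bibitem{RW} M.~Reissig, J.~Wirth. $L^{p}$--$L^{q}$ decay estimates for wave equations with monotone time-dependent dissipation. arXiv:math/0508549.

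\bibitem{Ues} H.~Uesaka. The total energy decay of solutions for the wave equation with a dissipative term. \emph{J. Math. Kyoto Univ.} \textbf{20} (1980), 57--65.

\bibitem{VL} E.~C.~Vargas Junior, C.~R.~da Luz. $\sigma$-evolution models with low regular time-dependent effective structural damping. \emph{J. Math. Anal. Appl.} \textbf{499} (2021), 125030.

\bibitem{W1} J.~Wirth. Wave equations with time-dependent dissipation I. Non-effective dissipation. \emph{J. Differential Equations} \textbf{222} (2006), 487--514.

\bibitem{W2} J.~Wirth. Wave equations with time-dependent dissipation II. Effective dissipation. \emph{J. Differential Equations} \textbf{232} (2007), 74--103.

\end{thebibliography}

\end{document}
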